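\documentclass[draftcls, letterpaper, onecolumn]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{cite}
\usepackage{bm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\eqtri}{\triangleq}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ind}[1]{\bm{1}[#1]}
\newcommand{\he}{\bar{\mathsf{h}}^{\varepsilon}}
\newcommand{\Hs}{H_{\mathrm{s}}}
\newcommand{\Hse}{H_{\mathrm{s}}^{\varepsilon}}
\newcommand{\Pe}{\mathrm{P}_{\mathrm{e}}}
\newcommand{\Pmax}{\mathrm{P}_{\max}}

\title{A Short Proof of the General Formula for\\ Weak Variable-Length Slepian-Wolf Coding}
\author{Claude}
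\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuzuoka and Watanabe determined the optimal rate of variable-length (VL)
Slepian-Wolf (SW) coding with vanishing error probability for every
uniformly integrable general source. The rate is the asymptotic average of
a conditional quantile of the information density. This paper gives a
short, self-contained proof of their formula. The converse part is one
application of the Kraft inequality, and it uses uniform integrability only
on the error event. The direct part picks codewords greedily and needs no
assumption on the source. The same two arguments show that the formula
holds for all general sources when the error probability is required to
vanish uniformly over the source sequences.
\end{abstract}

\begin{IEEEkeywords}
General source, information-spectrum method, Kraft inequality, maximal
error probability, Slepian-Wolf coding, weak variable-length coding
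\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}
The theorem of Slepian and Wolf \cite{SW73} says that an i.i.d.~source $X$
can be compressed to the rate $H(X|Y)$ even if the side-information $Y$ is
hidden from the encoder. Cover \cite{Cover75} carried this over to
stationary ergodic sources by random binning.

Without ergodicity, the rate that the decoder needs may fluctuate from
block to block. A \emph{variable-length} (VL) encoder can exploit the part
of this fluctuation that is visible in its own observation. Yang and He
\cite{YangHe10} treated stationary sources, and Kuzuoka and Watanabe
\cite[Theorem 7]{KW} obtained a formula for uniformly integrable
\emph{general} sources in the sense of Han and Verd\'u
\cite{HanVerdu93,Han}. Their formula has a plain reading. An encoder that
observes $x^n$ should spend enough bits to cover
$\log(1/P_{X^n|Y^n}(x^n|Y^n))$ except with a small conditional probability
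$\varepsilon$. In other words, the right codeword length is a conditional
quantile.

This suggests a question: can the formula be read off directly from the
definition of a quantile? We show that it can. A random variable exceeds
its upper $\varepsilon$-quantile with probability at most $\varepsilon$,
and reaches it with probability at least $\varepsilon$. The first fact
yields the direct part, and the second yields the converse part.

\subsection{Contributions}
Our main contribution is a simpler proof of the general formula for weak VL
Slepian-Wolf (SW) coding, under the original hypothesis (Theorem
\ref{thm:main}) and also under the weaker hypothesis noted in \cite{KW}
(Remark \ref{rem:weaker}). The proof quotes no coding result except the
Kraft inequality.

The larger saving is in the converse part. The argument of \cite{KW} has
four stages. It proves an information-spectrum bound with a slack parameter
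(Lemma 3 there), turns it into a separate error budget for each source
sequence (Theorem 4), and discards the sequences with large budgets by the
Markov inequality. It then controls the discarded sequences by transferring
an integrability property from the information density to its quantiles
(Lemma 2). We replace all four stages by one inequality between
expectations (Theorem \ref{thm:converse}). Its remainder term is an
integral of the information density over the error event, so the
hypothesis of the formula applies to it at once.

The direct part of \cite{KW} uses random binning with an Elias-coded
length. It bounds the logarithmic overhead by Jensen's inequality and Lemma
2, and it ends with a diagonal construction. We use a deterministic code
whose length is bounded by an \emph{affine} function of the quantile
(Theorem \ref{thm:direct}). No moment estimate is then needed, and the
passage to the limit takes a few lines.

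As a by-product, we show that the same quantity is the optimal rate of
\emph{every} general source under the maximal error probability (Theorem
\ref{thm:max}). Thus uniform integrability serves only to make the average
and maximal criteria agree.

\subsection{Related Works}
The closest work is \cite{KW}, which contains the only earlier proof of the
formula that we know. The formula, the quantile that defines it, threshold
decoding with an announced length, and the use of the Kraft inequality for
each value of the side-information all come from there. That paper builds
on Han's study of weak VL coding \cite{Han00} and on the fixed-length SW
theorem of Miyake and Kanaya \cite{MK95}.

Our other ingredients are also classical. Reading the Kraft inequality as a
bound on an exponential moment goes back at least to Barron
\cite{Barron85}. Bounding a quantile through an expected excess is a form
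of the Markov inequality, familiar from the conditional value-at-risk of
Rockafellar and Uryasev \cite{RU00}. Choosing codewords one at a time to
control the maximal error is in the spirit of Feinstein \cite{Feinstein54}
and of the coloring approach to coding with side-information
\cite{Witsenhausen76,Ahlswede79}; here it amounts to a derandomization of
Cover's binning. Our codeword set is a variant of Elias's $\gamma$ code
\cite{Elias75}.

Sakai and Tan \cite{SakaiTan} compared maximal and average error criteria
for VL coding with common side-information. Their maximum ranges over the
side-information, whereas ours ranges over the source sequence.

\subsection{Organization of Paper}
Section \ref{sec:prelim} fixes the notation and the coding problem. Section
\ref{sec:oneshot} states two one-shot bounds, and Section \ref{sec:formula}
states the general formula and its maximal-error version. Section
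\ref{sec:conclusion} lists some remaining questions. The proofs are
collected in Appendices \ref{app:oneshot} and \ref{app:formula}.

\section{Preliminary}\label{sec:prelim}

\subsection{Notation}
Alphabets are finite or countably infinite, and symbols of probability zero
are deleted. Logarithms have base 2, and $\ind{\cdot}$ is the indicator of
an event. For a pair $(X,Y)$ on $\cX\times\cY$, the \emph{information
density} is
\begin{align}
 \imath(x,y)\eqtri\log\frac{1}{P_{X|Y}(x|y)}.
\end{align}
The random variable $\imath(X,Y)$ is nonnegative and almost surely finite.

A \emph{general source} $(\bX,\bY)=\{(X^n,Y^n)\}_{n=1}^\infty$ is an
arbitrary sequence of such pairs. We write $\imath_n$ for the information
density of the $n$th pair. The source is \emph{uniformly integrable} if
$Z_n\eqtri\imath_n(X^n,Y^n)/n$ satisfies
\begin{align}
 \lim_{u\to\infty}\sup_{n\geq1}\Ex\bigl[Z_n\ind{Z_n\geq u}\bigr]=0.
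 \label{eq:ui}
\end{align}

\subsection{Coding problem}
A \emph{code} $\Phi=(\varphi,\psi)$ consists of an encoder
$\varphi\colon\cX\to\{0,1\}^*$ and a decoder
$\psi\colon\{0,1\}^*\times\cY\to\cX$. Several symbols may share a codeword,
but the set $\varphi(\cX)$ must be prefix-free. We denote the length of
$\varphi(x)$ by $\ell(x)$. The \emph{error event} is
$\cE\eqtri\{\psi(\varphi(X),Y)\neq X\}$, and the average and maximal error
probabilities are
\begin{align}
 \Pe(\Phi)\eqtri\Pr\{\cE\},\qquad
 \Pmax(\Phi)\eqtri\sup_{x\in\cX}\Pr\{\cE\mid X=x\}.
\end{align}
Clearly $\Pe(\Phi)\leq\Pmax(\Phi)$. We use the Kraft inequality in the
following form \cite{CT}: every finite or infinite prefix-free set of
binary words satisfies $\sum_w2^{-|w|}\leq1$, where $|w|$ is the length of
$w$.

\section{One-Shot Variable-Length Slepian-Wolf Coding}\label{sec:oneshot}
Both of our bounds are expressed by the quantile introduced in \cite{KW}.

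\begin{definition}
For $0<\varepsilon<1$ and $x\in\cX$, put
\begin{align}
 \he(x)\eqtri\inf\bigl\{\alpha:
 \Pr\{\imath(X,Y)>\alpha\mid X=x\}\leq\varepsilon\bigr\},
\end{align}
and put $\Hse(X|Y)\eqtri\Ex[\he(X)]$.
\end{definition}

\begin{remark}
As a function of $\alpha$, the conditional probability above equals 1 for
$\alpha<0$ and decreases to 0. Hence $0\leq\he(x)<\infty$. Letting $\alpha$
tend to $\he(x)$ from above and from below, we obtain
\begin{align}
 \Pr\{\imath(X,Y)>\he(x)\mid X=x\}&\leq\varepsilon,\label{eq:upper}\\
 \Pr\{\imath(X,Y)\geq\he(x)\mid X=x\}&\geq\varepsilon.\label{eq:lower}
\end{align}
Note also that $\he(x)$ is non-increasing in $\varepsilon$.
\end{remark}

\medskip
The next two theorems rest on \eqref{eq:upper} and \eqref{eq:lower},
respectively.

\begin{theorem}[One-shot direct bound]\label{thm:direct}
For every $\varepsilon\in(0,1)$ and every integer $m\geq1$, there is a code
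$\Phi$ with $\Pmax(\Phi)\leq\varepsilon+2^{-m}$ and
\begin{align}
 \ell(x)\leq\Bigl(1+\frac1m\Bigr)\bigl(\he(x)+2m\bigr),\qquad x\in\cX.
 \label{eq:direct}
\end{align}
\end{theorem}

\begin{theorem}[One-shot converse bound]\label{thm:converse}
For every $\varepsilon\in(0,1)$, every code satisfies
\begin{align}
 \Hse(X|Y)\leq\Ex[\ell(X)]
 +\frac{1+\Ex\bigl[\min\{\imath(X,Y),\he(X)\}\ind{\cE}\bigr]}{\varepsilon}.
 \label{eq:converse}
\end{align}
\end{theorem}

\medskip
Both theorems are proved in Appendix \ref{app:oneshot}.

\begin{remark}
Compared with \cite[Theorem 3]{KW}, Theorem \ref{thm:direct} controls the
error for each $x$, but its length overhead is larger when $\he(x)$ is
large. This loss does not affect the coding rate.
\end{remark}

\section{General Formula for Weak Variable-Length Slepian-Wolf Coding}
\label{sec:formula}
We now consider a general source. A code for $(X^n,Y^n)$ is denoted by
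$\Phi_n$, its length function by $\ell_n$, and its error event by $\cE_n$.

\subsection{General formula}
\begin{definition}\label{def:rate}
The optimal rate $R_{SW}(\bX|\bY)$ is the infimum of all $R$ for which some
sequence of codes satisfies
\begin{align}
 \lim_{n\to\infty}\Pe(\Phi_n)=0\quad\text{and}\quad
 \limsup_{n\to\infty}\frac1n\Ex[\ell_n(X^n)]\leq R.
\end{align}
\end{definition}

\begin{definition}
\begin{align}
 \Hs(\bX|\bY)\eqtri\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}
 \frac1n\Hse(X^n|Y^n).
\end{align}
By monotonicity, the outer limit is a supremum over $\varepsilon\in(0,1)$.
\end{definition}

\begin{theorem}[Kuzuoka and Watanabe {\cite[Theorem 7]{KW}}]\label{thm:main}
Every uniformly integrable general source satisfies
\begin{align}
 R_{SW}(\bX|\bY)=\Hs(\bX|\bY).\label{eq:main}
\end{align}
\end{theorem}

\begin{remark}\label{rem:weaker}
It is observed in \cite{KW} that \eqref{eq:main} remains true if, in place
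of \eqref{eq:ui}, the variables $V_n\eqtri\he(X^n)/n$ have the following
two properties for each $\varepsilon\in(0,1)$:
\begin{enumerate}
 \item[(i)] $\sup_n\Ex[V_n]<\infty$;
 \item[(ii)] $\Ex[V_n\ind{V_n\in\cA_n}]\to0$ for all sets $\cA_n$ with
 $\Pr\{V_n\in\cA_n\}\to0$.
\end{enumerate}
Our proof covers this version as well. For Theorem \ref{thm:main} we bound
the minimum in \eqref{eq:converse} by its first entry, and for this version
we bound it by its second entry.
\end{remark}

\subsection{Maximal error probability}
Define $R_{SW}^{\max}(\bX|\bY)$ as in Definition \ref{def:rate}, with
$\Pmax$ in place of $\Pe$. For this rate, no hypothesis is needed.

\begin{theorem}\label{thm:max}
Every general source satisfies $R_{SW}^{\max}(\bX|\bY)=\Hs(\bX|\bY)$, where
both sides may be infinite.
\end{theorem}

\begin{remark}
The two criteria can differ. Let $Y^n$ be constant. Let $X^n$ take one
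fixed value with probability $1-1/n$, and otherwise be uniform on $2^{n^2}$
other values. A decoder that always outputs the fixed value shows that
$R_{SW}(\bX|\bY)=0$. However, $\Hse(X^n|Y^n)=H(X^n)=n+o(1)$, so
$R_{SW}^{\max}(\bX|\bY)=\Hs(\bX|\bY)=1$. In particular, the hypothesis of
Theorem \ref{thm:main} cannot simply be dropped.
\end{remark}

\medskip
Theorem \ref{thm:main}, Remark \ref{rem:weaker}, and Theorem \ref{thm:max}
are proved in Appendix \ref{app:formula}.

\section{Conclusion}\label{sec:conclusion}
We derived the general formula for weak VL-SW coding from the two defining
inequalities of a quantile, using a greedy code for one direction and the
Kraft inequality for the other. The proof also identifies $\Hs(\bX|\bY)$ as
the optimal rate of an arbitrary source under the maximal error
probability. Two questions are not addressed here.
\begin{itemize}
 \item If the error probability does not vanish, the remainder term in
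 \eqref{eq:converse} can be of order $n$. A formula for that regime, as
 asked for in \cite{KW}, would need a finer treatment of the error event.
 \item The cost of the maximal error criterion beyond the first-order rate
 is not determined by our bounds.
\end{itemize}

\appendices
\section{Proofs of Results in Section \ref{sec:oneshot}}\label{app:oneshot}

\begin{IEEEproof}[Proof of Theorem \ref{thm:direct}]
For $k=0,1,2,\dots$, let $\cW_k$ be the set of words made of $k$ ones, then
a zero, then $(k+1)m$ arbitrary bits. These words have length $(k+1)(m+1)$,
the sets $\cW_k$ are disjoint, and their union is prefix-free. Let
$\cD_k(y)\eqtri\{x:\imath(x,y)\leq km\}$. Each member of $\cD_k(y)$ has
probability at least $2^{-km}$ given $y$, so
\begin{align}
 |\cD_k(y)|\leq2^{km}=2^{-m}|\cW_k|.\label{eq:count}
\end{align}

Enumerate $\cX$ and assign codewords in that order. When the turn of $x$
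comes, put $k=\lceil\he(x)/m\rceil$. Call $w\in\cW_k$ \emph{blocked at $y$}
if it has been assigned to an earlier symbol that lies in $\cD_k(y)$. By
\eqref{eq:count}, at most a fraction $2^{-m}$ of $\cW_k$ is blocked at any
$y$. Averaging over $y$, we find a word $w\in\cW_k$ with
\begin{align}
 \Pr\{w\text{ is blocked at }Y\mid X=x\}\leq2^{-m}.\label{eq:blocked}
\end{align}
Set $\varphi(x)=w$. Since $k+1\leq\he(x)/m+2$, the bound \eqref{eq:direct}
holds.

Given $w\in\cW_k$ and $y$, the decoder outputs the earliest symbol of
$\cD_k(y)$ whose codeword is $w$; in all other cases its output is
arbitrary. It recovers $x$ unless $\imath(x,y)>km\geq\he(x)$ or the word
chosen for $x$ was blocked at $y$. By \eqref{eq:upper} and
\eqref{eq:blocked}, $\Pr\{\cE\mid X=x\}\leq\varepsilon+2^{-m}$.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Theorem \ref{thm:converse}]
Write $\imath$, $h$, and $\ell$ for $\imath(X,Y)$, $\he(X)$, and $\ell(X)$.
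For a fixed $y$, the symbols that are decoded correctly have distinct
codewords. Hence the Kraft inequality gives
\begin{align}
 \Ex\bigl[2^{\imath-\ell}\ind{\cE^c}\bigr]
 \leq\sum_yP_Y(y)\sum_{x:\,\psi(\varphi(x),y)=x}2^{-\ell(x)}\leq1.
 \label{eq:kraft}
\end{align}
Let $G\eqtri\max\{h-\ell,0\}$, which depends only on $X$. On the event
$\{\imath\geq h\}$, we have both
\begin{align}
 G\leq2^{h-\ell}\leq2^{\imath-\ell}\qquad\text{and}\qquad
 G\leq h=\min\{\imath,h\}.\label{eq:two}
\end{align}
Use the first bound on $\cE^c$ and the second on $\cE$. Then
\eqref{eq:lower} and \eqref{eq:kraft} yield
\begin{align}
 \varepsilon\,\Ex[G]\leq\Ex\bigl[G\,\ind{\imath\geq h}\bigr]
 \leq1+\Ex\bigl[\min\{\imath,h\}\ind{\cE}\bigr].
\end{align}
Since $h\leq\ell+G$, this proves \eqref{eq:converse}.
\end{IEEEproof}

\section{Proofs of Results in Section \ref{sec:formula}}\label{app:formula}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]

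\paragraph*{Direct part}
This part holds for every source. Let $R>\Hs(\bX|\bY)$, and let $\delta_n$
be the infimum of $\Pmax(\Phi_n)$ over all codes with
$\Ex[\ell_n(X^n)]\leq nR$. Fix any $m$ so large that
$(1+1/m)\Hs(\bX|\bY)<R$. The codes of Theorem \ref{thm:direct} with
$\varepsilon=2^{-m}$ satisfy
\begin{align}
 \limsup_{n\to\infty}\frac1n\Ex[\ell_n(X^n)]
 \leq\Bigl(1+\frac1m\Bigr)\Hs(\bX|\bY)<R,
\end{align}
so $\delta_n\leq2^{1-m}$ for all large $n$. As $m$ can be arbitrarily
large, $\delta_n\to0$. Taking a code within $1/n$ of the infimum
$\delta_n$, we conclude that
\begin{align}
 R_{SW}(\bX|\bY)\leq R_{SW}^{\max}(\bX|\bY)\leq\Hs(\bX|\bY).
 \label{eq:achieve}
\end{align}

\paragraph*{Converse part}
Take any codes with $\Pe(\Phi_n)\to0$. For every $u>0$,
\begin{align}
 \Ex\bigl[Z_n\ind{\cE_n}\bigr]
 \leq u\,\Pe(\Phi_n)+\Ex\bigl[Z_n\ind{Z_n\geq u}\bigr].\label{eq:split}
\end{align}
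Letting $n\to\infty$ and then $u\to\infty$, we see from \eqref{eq:ui} that
the left-hand side tends to 0. So, for fixed $\varepsilon$, the last term
of \eqref{eq:converse} is $o(n)$, and
\begin{align}
 \limsup_{n\to\infty}\frac1n\Hse(X^n|Y^n)
 \leq\limsup_{n\to\infty}\frac1n\Ex[\ell_n(X^n)].\label{eq:final}
\end{align}
Letting $\varepsilon\downarrow0$ gives $\Hs(\bX|\bY)\leq R_{SW}(\bX|\bY)$.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Remark \ref{rem:weaker}]
The direct part is unchanged. In the converse part, apply \eqref{eq:split}
with $V_n$ in place of $Z_n$ and with
$u=u_n\eqtri(\Pe(\Phi_n)+1/n)^{-1/2}$. The first term on the right tends to
0. Since $u_n\to\infty$, property (i) and the Markov inequality give
$\Pr\{V_n\geq u_n\}\to0$, so the second term tends to 0 by (ii). The last
term of \eqref{eq:converse} is again $o(n)$, and \eqref{eq:final} follows.
\end{IEEEproof}

\medskip
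\begin{IEEEproof}[Proof of Theorem \ref{thm:max}]
The direct part is contained in \eqref{eq:achieve}. For the converse part,
consider a one-shot code with $\Pmax(\Phi)\leq\varepsilon/2$, and keep the
notation of the proof of Theorem \ref{thm:converse}. By \eqref{eq:lower},
the event $\{\imath\geq h\}\cap\cE^c$ has probability at least
$\varepsilon/2$ given any value of $X$. Hence \eqref{eq:kraft} and
\eqref{eq:two} give
\begin{align}
 \frac{\varepsilon}{2}\,\Ex[G]
 \leq\Ex\bigl[G\,\ind{\imath\geq h}\ind{\cE^c}\bigr]\leq1,
\end{align}
and so $\Hse(X|Y)\leq\Ex[\ell(X)]+2/\varepsilon$. If $\Pmax(\Phi_n)\to0$,
this bound applies to $\Phi_n$ for all large $n$. Thus \eqref{eq:final}
holds for every $\varepsilon\in(0,1)$, and the theorem follows.
\end{IEEEproof}

\end{document}
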